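\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cl}{cl}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{Prescribed rows and repeated bases in Rota's basis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the multiset union of any $n$ bases $B_1,\dots,B_n$ of a matroid of rank $n$ can be partitioned into $n$ bases, each containing exactly one element from each of $B_1,\dots,B_s$, provided that $n\ge 15s^2$. More generally, any $k$ disjoint groups comprising $s$ of the given bases in total can be shared out exactly evenly if $n\ge 15ks$. This establishes Rota's Basis Conjecture, for every matroid, when all but at most $\sqrt{n/15}$ of the bases coincide, and also when at most $k+1$ distinct bases occur and all but at most $n/(15k)$ of the bases coincide.
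\end{abstract}

\maketitle

\section{Introduction}

Given bases $B_1,\dots,B_n$ of a matroid of rank $n$, a basis is \emph{transversal} if it consists of one element from each $B_i$. In 1989 Rota (see~\cite{HR}) conjectured that the multiset union of the $B_i$ can always be partitioned into $n$ transversal bases. The conjecture is conveniently stated in terms of arrays.

\begin{conjecture}[Rota's Basis Conjecture]\label{con:rota}
Let $B_1,\dots,B_n$ be bases of a matroid of rank $n$. Then there is an $n\times n$ array whose $i$th row lists the elements of $B_i$, for every $i$, and all of whose columns are bases.
\end{conjecture}

The conjecture is known for $n\le 3$~\cite{Chan}, for strongly base orderable matroids~\cite{Wild}, and for paving matroids~\cite{GH}. For vector spaces of even dimension in characteristic zero it follows from the Alon--Tarsi Conjecture~\cite{HR,Onn}, and hence holds in dimension $p\pm1$ for odd primes $p$, by work of Drisko~\cite{Drisko} and Glynn~\cite{Glynn}. Ercan~\cite{ErcanA} recently proved it in dimension $p$ over fields of characteristic $p$. For arbitrary matroids, most progress has come from asking for fewer \emph{columns}. Geelen and Webb~\cite{GW} found $\Omega(\sqrt n)$ disjoint transversal bases. Following work of Dong and Geelen~\cite{DG}, Buci\'c, Kwan, Pokrovskiy, and Sudakov~\cite{BKPS}, and Pokrovskiy~\cite{Pok}, this was raised to $(1-o(1))n$ by Montgomery and Sauermann~\cite{MS}.

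One may instead insist that all $n$ columns be bases, and prescribe fewer \emph{rows}. This is a question about equitable partitions. Confirming a conjecture of Fekete and Szab\'o~\cite{FS}, Akrami, Liu, Raj, and V\'egh~\cite{ALRV} proved that a union of $n$ disjoint bases can be repartitioned into $n$ bases that share any one given set as evenly as possible. For two sets a parity obstruction appears. Indeed, a spanning tree of $K_4$ containing one edge from each of two perfect matchings is a star, and its complement is not a tree. They showed that two sets can still be shared almost evenly, and conjectured that any fixed number of sets can be shared with bounded error. Conjecture~\ref{con:rota} asks for $n$ sets to be shared with no error at all, when these sets are themselves bases.

Prescribing only some of the rows suffices if the remaining bases are all equal, since K\"onig's edge-coloring theorem then sorts the remaining entries into rows. In this way the equitability theorem implies Conjecture~\ref{con:rota} when only two distinct bases occur. Further cases of this kind were obtained by Ercan. Say that a basis is \emph{adapted} to a flat if it contains a basis of that flat. In any matroid, one of the $B_i$ may be arbitrary if the others are adapted to a common flag whose ranks grow in steps of at most two~\cite{ErcanA}. In characteristic zero and for almost every even $n$, determinantal identities allow $n/2-o(n)$ arbitrary bases if the others are adapted to a common subspace of a suitable dimension~\cite{ErcanB}.

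Here we show that $\Omega(\sqrt n)$ rows can be prescribed in every matroid, with no assumption on any of the bases. We do not prove Conjecture~\ref{con:rota} in full. The main new tool is an absorption lemma which shows that the parity obstruction can be avoided by working with three bases at a time.

\subsection{Main result}
By adding parallel elements, we may always assume that $B_1,\dots,B_n$ are pairwise disjoint. Our main result allows the prescribed rows to be gathered into groups.

\begin{theorem}\label{thm:main}
Let $B_1,\dots,B_n$ be disjoint bases of a matroid of rank $n$. Let $S_1,\dots,S_k$ be disjoint sets, where $S_i$ is the union of $a_i\ge1$ of these bases, and let $s=a_1+\dots+a_k$. If $n\ge 15ks$, then $B_1\cup\dots\cup B_n$ can be partitioned into $n$ bases, each of which contains exactly $a_i$ elements of $S_i$ for every $i$.
\end{theorem}

Taking every $a_i$ to be $1$ gives a counterpart for rows of the theorem of Geelen and Webb.

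\begin{corollary}\label{cor:rows}
Let $B_1,\dots,B_n$ be bases of a matroid of rank $n$, and let $s\le\sqrt{n/15}$. Then their multiset union can be arranged in an $n\times n$ array whose columns are bases and whose $i$th row lists $B_i$ for every $i\le s$.
\end{corollary}

Grouping equal bases together gives new cases of the conjecture itself.

\begin{corollary}\label{cor:rota}
Conjecture~\ref{con:rota} holds if $B_{s+1}=\dots=B_n$, there are at most $k$ distinct bases among $B_1,\dots,B_s$, and $n\ge 15ks$. In particular, it holds if all but at most $\sqrt{n/15}$ of the bases are equal.
\end{corollary}

In characteristic zero and almost every even dimension, the result of~\cite{ErcanB} allows more exceptional bases than Corollary~\ref{cor:rota}. Our results need neither a representation of the matroid nor an arithmetic condition on $n$. For arbitrary matroids, we know of no earlier result that completes all $n$ columns with an unbounded number of unrestricted rows.

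\subsection{Terminology and notation}
We follow Oxley~\cite{Oxley} for matroid terminology, and write $Y+x$ and $Y-x$ for $Y\cup\{x\}$ and $Y\setminus\{x\}$. A \emph{separator} of a matroid is a union of connected components. A \emph{lattice} is a nonempty finite family of sets closed under union and intersection. A function $f$ on a lattice is \emph{submodular} if $f(F)+f(G)\ge f(F\cup G)+f(F\cap G)$ for all $F$ and $G$. It is \emph{supermodular} if the reverse inequality always holds, and \emph{modular} if equality always holds. We use the following standard uncrossing principle: if $f$ is a sum of submodular functions, then the sets minimizing $f$ form a lattice, on which each summand is modular.

Throughout, we work in the setting of Theorem~\ref{thm:main}. We denote the matroid by $M$, its rank function by $r$, and its closure operator by $\cl$. Put
\[
E=B_1\cup\dots\cup B_n,\qquad S=S_1\cup\dots\cup S_k,\qquad Z=E\setminus S .
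\]
The elements of $S_i$ have \emph{color} $i$, and the \emph{type} of a set $P\subseteq S$ is the vector $(|P\cap S_1|,\dots,|P\cap S_k|)$. A \emph{layout} is a sequence $\cP=(P_1,\dots,P_n)$ of disjoint, possibly empty, sets whose union is $S$; these sets are its \emph{parts}. The layout is \emph{feasible} if $E$ can be partitioned into bases $D_1,\dots,D_n$ with $D_j\cap S=P_j$ for all $j$. Thus a layout records the positions of the colored elements only, and the elements of $Z$ may be rearranged whenever we change it.

\subsection{Organization of the paper}
Section~\ref{sec:main} states the Transfer Lemma and the Absorption Lemma, and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:rota} from them. The two lemmas are proved in Sections~\ref{sec:transfer} and~\ref{sec:absorb}, respectively. Section~\ref{sec:conclusion} discusses the limits of the method and some open problems.

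\section{Proof of main result}\label{sec:main}

We need to find a feasible layout in which every part has type $(a_1,\dots,a_k)$. Feasibility can be expressed through the function
\[
\sigma_{\cP}(F)=\sum_{j=1}^n r(F\cup P_j)-|F|-|S|\qquad (F\subseteq Z).
\]
For this we use the matroid partition theorem~\cite{EF}: given matroids on $Z$ with rank functions $r_1,\dots,r_n$, the set $Z$ can be partitioned into sets $Z_1,\dots,Z_n$, with $Z_j$ independent in the $j$th matroid, if and only if $\sum_j r_j(F)\ge|F|$ for every $F\subseteq Z$.

\begin{observation}\label{obs:criterion}
A layout $\cP$ is feasible if and only if $\sigma_{\cP}(F)\ge0$ for every $F\subseteq Z$.
\end{observation}

\begin{proof}
If $D_1,\dots,D_n$ witness feasibility, then $r(F\cup P_j)\ge|D_j\cap F|+|P_j|$, and we sum over $j$. Conversely, $\sigma_\cP(\emptyset)\ge0$ shows that all parts are independent. The inequalities then read $\sum_j r_{M/P_j}(F)\ge|F|$, so $Z$ can be partitioned into sets $Z_j$ with $P_j\cup Z_j$ independent. These $n$ independent sets contain $n^2$ elements in total, so they are bases.
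\end{proof}

Since $r(F\cup Y)+r(F\cup(P\setminus Y))\ge r(F\cup P)+r(F)$ for $Y\subseteq P$, we obtain the following form of the multiple exchange property of Greene~\cite{Greene} and Woodall~\cite{Woodall}.

\begin{observation}\label{obs:split}
A feasible layout remains feasible if any subset of a part is moved into an empty part.
\end{observation}

Our first ingredient moves an element into a part that need not be empty. It gives no control over which element moves, so we apply it only when all elements of the larger part have the same color. It is a consequence of the exchange theorem of Akrami, Liu, Raj, and V\'egh~\cite{ALRV}; we include a short proof in Section~\ref{sec:transfer}.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
Let $P$ and $Q$ be parts of a feasible layout with $|P|>|Q|$. Then there is an element $x\in P$ such that the layout remains feasible when $x$ is moved from $P$ to $Q$.
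\end{lemma}

The Transfer Lemma stops being useful once a monochromatic part has become small, and so it leaves some elements of each color unplaced. Our second ingredient places these. It follows the general idea of the absorbing method~\cite{RRS}, whose use for Conjecture~\ref{con:rota} was suggested in~\cite{BKPS}.

\begin{lemma}[Absorption Lemma]\label{lem:absorb}
Suppose that a feasible layout has three parts $A$, $\{p_0\}$, and $\emptyset$, where $A$ is the disjoint union of sets $X_0,X_1,X_2,\{p_1\}$, and $\{p_2\}$. Then there is a permutation $\pi$ of $\{0,1,2\}$ such that the layout remains feasible when these three parts are replaced by
\[
X_0+p_{\pi(0)},\qquad X_1+p_{\pi(1)},\qquad X_2+p_{\pi(2)} .
\]
\end{lemma}

This lemma is the heart of the paper and is proved in Section~\ref{sec:absorb}. We first show how the two ingredients combine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
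Write $a=(a_1,\dots,a_k)$, let $e_i$ be the $i$th unit vector, and put $L=3ks$. Note that $3L\le n$. We call a part of type $3a-e_i$ an \emph{$i$-absorber}. Our first goal is to build $n-3L$ parts of type $a$, together with $3s$ $i$-absorbers for every color $i$. List the types of these $n-2L$ parts as $d^1,\dots,d^{n-2L}$, in any order. For every color $i$ we have
\begin{equation}\label{eq:demand}
a_i\le d_i^t\le 3a_i\ \text{ for all } t,\qquad\text{and}\qquad \sum_t d^t_i=(n-3L)a_i+3La_i-3s=|S_i|-3s .
\end{equation}

We start from the feasible layout whose parts are the $s$ given bases contained in $S$ and $n-s$ empty sets. We call the former parts \emph{reservoirs}. Each is monochromatic and will only lose elements. A reservoir is \emph{large} if it has at least $3s$ elements, and \emph{small} if it is nonempty and not large.

In round $t=1,\dots,n-2L$ we build a part of type $d^t$. The \emph{leading color} of the round is the color $i$ with $i\equiv t\pmod k$. Choose an empty part $Q$; one exists since at most $t-1+s<n$ parts are nonempty. We fill $Q$ in two steps.
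\begin{enumerate}[label=(\arabic*)]
\item If there is a small reservoir $R$ of the leading color $i$, move $\min\{d_i^t,|R|\}$ of its elements into $Q$, using Observation~\ref{obs:split}.
\item As long as $Q$ has fewer than $d^t_j$ elements of some color $j$, take a large reservoir of color $j$ of minimum size and move one of its elements into $Q$, using Lemma~\ref{lem:transfer}. The lemma applies because $|Q|<3s$ at that moment.
\end{enumerate}
We must check that step (2) always finds a large reservoir.

We claim that no color ever has two small reservoirs at once. Suppose that this first fails for color $i$, with $R$ having become small in round $t$, and $R'$ becoming small later, in round $t'\ge t$. Step (2) draws from one reservoir of a given color until it is small, so $R'$ still had $n$ elements when $R$ became small. Let $h$ be the number of rounds among $t+1,\dots,t'$ with leading color $i$. Each of them removed at least $a_i$ elements from $R$ without emptying it, so $ha_i<3s$. There are at most $k(h+1)$ rounds among $t,\dots,t'$, and by~\eqref{eq:demand} they use at most
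\[
3a_i\cdot k(h+1)<9ks+3ka_i\le 12ks
\]
elements of color $i$. Hence $|R'|>n-12ks\ge 3s$, a contradiction. This proves the claim. Whenever an element of color $j$ is needed, the reservoirs of that color hold more than $3s$ elements, by~\eqref{eq:demand}. By the claim, one of them is large. Thus all rounds can be completed.

The remaining $2L$ parts now contain $3s$ elements of each color, so $L$ elements in total. By Observation~\ref{obs:split} we may turn them into $L$ singletons and $L$ empty parts. Assign to every $i$-absorber its own singleton $\{p_0\}$ of color $i$ and its own empty part. An $i$-absorber is the disjoint union of three sets $X_0,X_1,X_2$ of type $a-e_i$ and two elements $p_1,p_2$ of color $i$. Lemma~\ref{lem:absorb} therefore replaces the absorber and its two assigned parts by three parts of type $a$. After doing this for one absorber at a time, we have a feasible layout in which all $n$ parts have type $a$.
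\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rota}]
Make the bases disjoint by adding parallel elements. Divide $B_1,\dots,B_s$ into groups of equal bases, and apply Theorem~\ref{thm:main} to the unions of these groups to obtain bases $D_1,\dots,D_n$. Regard $B_{s+1},\dots,B_n$ as one further group. If a group consists of $b$ copies of a basis $B$, then every $D_j$ contains exactly $b$ of its elements. Form a bipartite multigraph on $B$ and $\{1,\dots,n\}$ by joining $x$ to $j$ once for each copy of $x$ from this group that lies in $D_j$. This multigraph is $b$-regular, so by K\"onig's theorem it decomposes into $b$ perfect matchings. Use these matchings as the $b$ rows belonging to the group. Doing so for every group gives an array whose $j$th column is $D_j$.
\end{proof}

\section{Transfer Lemma}\label{sec:transfer}

The argument below is a version of the one in~\cite{ALRV}, with tight sets taking the place of strong components of an exchange graph.

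\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\cP$ be the given layout, and call $F\subseteq Z$ \emph{tight} if $\sigma_\cP(F)=0$. Both $\emptyset$ and $Z$ are tight. By uncrossing, the tight sets form a lattice, on which $r(F\cup P)$ and $r(F\cup Q)$ are modular. Hence so is
\[
\delta(F)=r(F\cup P)-r(F\cup Q),
\]
and we have $\delta(\emptyset)=|P|-|Q|>0=\delta(Z)$.

Choose an inclusion-minimal tight set $F^+$ that has a tight subset with a larger value of $\delta$. Let $F^-$ be a maximal tight proper subset of $F^+$ containing such a subset. By minimality, $\delta$ is nondecreasing on the tight proper subsets of $F^+$, and so $\delta(F^-)>\delta(F^+)$. Moreover, every tight proper subset $G$ of $F^+$ lies in $F^-$. Otherwise $G\cup F^-=F^+$, and modularity would give $\delta(F^+)-\delta(F^-)=\delta(G)-\delta(G\cap F^-)\ge0$. Consequently, the union $F^*$ of all tight sets that do not contain $F^+$ is a tight set with $F^*\cap F^+=F^-$.

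Let $P'$ be the set of all $x\in P$ with $x\in\cl(F^+\cup(P-x))$. We claim that $P'\not\subseteq\cl(F^*\cup Q)$. Suppose otherwise. The elements of $P\setminus P'$ are coloops of $M|(F^+\cup P)$, so
\begin{align*}
r(F^+\cup P)-r(F^-\cup P)&=r(F^+\cup P')-r(F^-\cup P')\\
&\ge r(F^+\cup F^*\cup Q)-r(F^*\cup Q)\\
&=r(F^+\cup Q)-r(F^-\cup Q).
\end{align*}
Here the inequality holds because $F^-\cup P'\subseteq\cl(F^*\cup Q)$, and the last equality is modularity. This contradicts $\delta(F^-)>\delta(F^+)$.

Choose $x\in P'\setminus\cl(F^*\cup Q)$. Moving $x$ from $P$ to $Q$ lowers $\sigma_\cP(F)$ by at most one, so by Observation~\ref{obs:criterion} it suffices to consider tight sets $F$. If $F\supseteq F^+$, then $r(F\cup P)$ does not decrease, since $x\in P'$. Otherwise $F\subseteq F^*$, and $r(F\cup Q)$ increases by one. In neither case does $\sigma_\cP(F)$ decrease.
\end{proof}

\section{Absorption Lemma}\label{sec:absorb}

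We now turn to Lemma~\ref{lem:absorb}. Throughout this section we write
\[
X=X_0\cup X_1\cup X_2\qquad\text{and}\qquad W=X\cup\{p_0,p_1,p_2\}.
\]
If a permutation $\pi$ fails, then some $F\subseteq Z$ violates the condition of Observation~\ref{obs:criterion}. We will see that $(M/F)|W$ is then the direct sum of its restrictions to the three sets $X_j+p_{\pi(j)}$, and that all such sets $F$ belong to a common lattice. By uncrossing them, we show that the six permutations cannot all fail.

\subsection{Auxiliary results}
It is convenient to isolate the properties of the matroids $(M/F)|W$ that we need, since this will allow us to use duality.

\begin{definition}[system]\label{def:system}
A \emph{system} consists of a lattice $\cC$ of subsets of $Z$ and, for each $F\in\cC$, a matroid $N_F$ on $W$ with rank function $\rho_F$ and closure operator $\cl_F$, such that for all $F,G\in\cC$:
\begin{enumerate}[label=(S\arabic*)]
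\item\label{S1} $\rho_F(Y)+\rho_G(Y')\ge\rho_{F\cup G}(Y\cup Y')+\rho_{F\cap G}(Y\cap Y')$ for all $Y,Y'\subseteq W$;
\item\label{S2} $\rho_F(W)+\rho_G(W)=\rho_{F\cup G}(W)+\rho_{F\cap G}(W)$;
\item\label{S3} $p_0$ is neither a loop nor a coloop of $N_F$.
\end{enumerate}
\end{definition}

For $F\subseteq G$, applying~\ref{S1} to $Y+x$ and $Y$ shows that $\cl_F(Y)\subseteq\cl_G(Y)$. In particular, every coloop of $N_G$ is a coloop of $N_F$. We use these two facts without further mention.

\begin{definition}[splitting, obstructing]
Let $Y_1,\dots,Y_m$ be disjoint subsets of $W$ whose union contains $W-p_0$. We say that $F\in\cC$ \emph{splits} $(Y_1,\dots,Y_m)$ if
\[
\rho_F(Y_1)+\dots+\rho_F(Y_m)\le\rho_F(W).
\]
We say that $F$ \emph{obstructs} a permutation $\pi$ if it splits $(X_0+p_{\pi(0)},X_1+p_{\pi(1)},X_2+p_{\pi(2)})$. A system is \emph{blocked} if each of the six permutations is obstructed by some member of $\cC$.
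\end{definition}

By~\ref{S3} we have $\rho_F(W-p_0)=\rho_F(W)$, so the inequality in this definition can only hold with equality. Note also that $Y$ is a separator of $N_F$ if and only if $F$ splits $(Y,W\setminus Y)$.

\begin{observation}\label{obs:lattice}
Let $Y_1,\dots,Y_m$ be as above.
\begin{enumerate}[label=(\roman*)]
\item\label{lat:closed} If $F$ and $G$ split $(Y_1,\dots,Y_m)$, then so do $F\cup G$ and $F\cap G$.
\item\label{lat:meet} If $F$ splits $(Y_1,\dots,Y_m)$ and each of $Y$ and $Y'$ is a union of some of the $Y_i$, then $\cl_F(Y)\cap\cl_F(Y')=\cl_F(Y\cap Y')$.
\end{enumerate}
\end{observation}

\begin{proof}
The function $F\mapsto\sum_i\rho_F(Y_i)-\rho_F(W)$ is nonnegative, and it is submodular by~\ref{S1} and~\ref{S2}. This gives~\ref{lat:closed}. In~\ref{lat:meet}, the function $\rho_F$ is additive on unions of the $Y_i$. Hence every $x\in\cl_F(Y)\cap\cl_F(Y')$ satisfies
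\[
\rho_F((Y\cap Y')+x)\le\rho_F(Y+x)+\rho_F(Y'+x)-\rho_F(Y\cup Y')=\rho_F(Y\cap Y').
\]
The reverse inclusion is clear.
\end{proof}

\begin{observation}\label{obs:dual}
Given a system, assign to each set $Z\setminus F$, where $F\in\cC$, the dual matroid $N_F^*$. This defines a system, which is blocked if the original one is.
\end{observation}

\begin{proof}
The rank of $Y$ in $N_F^*$ is $|Y|+\rho_F(W\setminus Y)-\rho_F(W)$. Taking complements, in $Z$ and in $W$, interchanges unions and intersections. Hence~\ref{S1} for the new system follows from~\ref{S2} and from~\ref{S1} applied to $W\setminus Y$ and $W\setminus Y'$, and~\ref{S2} is immediate. Finally, duality interchanges loops and coloops and preserves separators.
\end{proof}

The next lemma compares the sets obstructing two permutations that differ by a transposition.

\begin{lemma}\label{lem:swap}
Let $\{a,b,c\}=\{0,1,2\}$ and $\{p,q,w\}=\{p_0,p_1,p_2\}$. Suppose that $F$ splits $(X_a+p,X_b+q,X_c+w)$, that $F'$ splits $(X_a+q,X_b+p,X_c+w)$, and that $p$ is not a loop of $N_{F\cup F'}$. Let $H=F\cap F'$. Then $X_c+w$ is a separator of $N_H$, and
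\begin{equation}\label{eq:swap}
\rho_H(X_a)+\rho_H(X_b)+\rho_H(X_c+w)\le\rho_H(W)-1 .
\end{equation}
Moreover, if $p=p_0$, then $q\in\cl_F(X_b)$.
\end{lemma}

\begin{proof}
The set $T=X_c+w$ is a separator of both $N_F$ and $N_{F'}$, and hence of $N_H$ by Observation~\ref{obs:lattice}\ref{lat:closed}. Let $U=F\cup F'$ and $\varepsilon=\rho_F(X_b+q)-\rho_F(X_b)$. By~\ref{S1},
\begin{align*}
\rho_F(X_a+p)+\rho_{F'}(X_a+q)&\ge\rho_U(X_a+p+q)+\rho_H(X_a),\\
\rho_F(X_b)+\rho_{F'}(X_b+p)&\ge\rho_U(X_b+p)+\rho_H(X_b),\\
\rho_F(T)+\rho_{F'}(T)&\ge\rho_U(T)+\rho_H(T).
\end{align*}
The left-hand sides sum to $\rho_F(W)+\rho_{F'}(W)-\varepsilon$, which equals $\rho_U(W)+\rho_H(W)-\varepsilon$ by~\ref{S2}. By submodularity in $N_U$, the three terms involving $\rho_U$ sum to at least $\rho_U(W)+\rho_U(\{p\})=\rho_U(W)+1$. Therefore
\[
\rho_H(X_a)+\rho_H(X_b)+\rho_H(T)\le\rho_H(W)-1-\varepsilon,
\]
which implies~\eqref{eq:swap}. If $p=p_0$, then the left-hand side is at least $\rho_H(W-p_0-q)\ge\rho_H(W)-1$ by~\ref{S3}. Hence $\varepsilon=0$.
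\end{proof}

We use Lemma~\ref{lem:swap} to exclude two kinds of degeneracy in a blocked system.

\begin{lemma}\label{lem:nocoloop}
In a blocked system, if $F$ obstructs some permutation, then neither $p_1$ nor $p_2$ is a coloop of $N_F$.
\end{lemma}

\begin{proof}
Let $q\in\{p_1,p_2\}$, and let $F'$ obstruct the permutation in which the positions of $p_0$ and $q$ are interchanged. By~\ref{S3}, Lemma~\ref{lem:swap} applies with $p=p_0$, and it gives $q\in\cl_F(X)$.
\end{proof}

\begin{lemma}\label{lem:notboth}
In a blocked system, there is no $F\in\cC$ such that $p_1$ and $p_2$ are both coloops of $N_F$, and there is no $F\in\cC$ such that they are both loops of $N_F$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:dual} it suffices to prove the first statement. Suppose that it fails. Then $p_1$ and $p_2$ are coloops of $N_J$, where $J$ is the intersection of all members of $\cC$. By~\ref{S3}, the element $p_0$ lies in a circuit of $N_J$, and this circuit avoids the coloops. Hence $p_0\in\cl_J(X)$, and so $p_0\in\cl_G(X)$ for every $G\in\cC$.

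Let $\{a,b,c\}=\{0,1,2\}$ and $\{u,v\}=\{1,2\}$. Choose an obstructing set for each of the two permutations $\pi$ with $\pi(c)=u$, and let $K=K_{c,u}$ be the intersection of these two sets. By Lemma~\ref{lem:swap} with $(p,q,w)=(p_0,p_v,p_u)$, the set $X_c+p_u$ is a separator of $N_K$, and
\[
\rho_K(W-p_v)=\rho_K(W-p_v-p_0)\le\rho_K(X_a)+\rho_K(X_b)+\rho_K(X_c+p_u)\le\rho_K(W)-1 .
\]
Thus $p_v$ is a coloop of $N_K$. It follows that $X_c+p_1+p_2$ is a separator of $N_K$, and that $K$ splits $(X_a,X_b,X_c+p_1+p_2)$.

These last two properties do not depend on $u$, so by Observation~\ref{obs:lattice}\ref{lat:closed} they also hold for $K_c=K_{c,1}\cap K_{c,2}$. The first of them, together with~\ref{S3}, gives
\begin{equation}\label{eq:twoofthree}
p_0\in\cl_{K_c}(X_a\cup X_b).
\end{equation}
Both $p_1$ and $p_2$ are coloops of $N_{K_c}$, so the second shows that $K_c$ splits $(X_0,X_1,X_2,\{p_1\},\{p_2\})$. Hence $G=K_0\cup K_1\cup K_2$ splits this tuple as well. By~\eqref{eq:twoofthree} and two applications of Observation~\ref{obs:lattice}\ref{lat:meet},
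\[
p_0\in\cl_G(X_0\cup X_1)\cap\cl_G(X_0\cup X_2)\cap\cl_G(X_1\cup X_2)=\cl_G(\emptyset),
\]
contradicting~\ref{S3}.
\end{proof}

We can now compare the identity with all three transpositions at once.

\begin{lemma}\label{lem:unblocked}
No system is blocked.
\end{lemma}

\begin{proof}
Suppose that some system is blocked, and write $T_j=X_j+p_j$. Let $F$ be an inclusion-minimal set obstructing the identity. For $c\in\{0,1,2\}$, let $F_c$ obstruct the transposition that fixes $c$, and put $H_c=F\cap F_c$. One of the two transposed elements is not a loop of $N_{F\cup F_c}$, by~\ref{S3} if $c\ne0$ and by Lemma~\ref{lem:notboth} if $c=0$. Lemma~\ref{lem:swap} therefore shows that $T_c$ is a separator of $N_{H_c}$ and that, for $\{a,b,c\}=\{0,1,2\}$,
\begin{equation}\label{eq:Hc}
\rho_{H_c}(X_a)+\rho_{H_c}(X_b)+\rho_{H_c}(T_c)\le\rho_{H_c}(W)-1 .
\end{equation}

We first show that $G=H_1\cup H_2$ equals $F$. By~\eqref{eq:Hc}, both $H_1$ and $H_2$ split $(X_0,T_1,T_2)$, and hence so does $G$. Since $T_1$ is a separator of $N_{H_1}$ and $p_0$ is not a coloop, we have $p_0\in\cl_{H_1}(X_0\cup T_2)$. Similarly, $p_0\in\cl_{H_2}(X_0\cup T_1)$. Observation~\ref{obs:lattice}\ref{lat:meet} now gives $p_0\in\cl_G(X_0)$. So $G$ obstructs the identity, and $G=F$ by minimality. As $H_0\subseteq F$, we conclude that
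\begin{equation}\label{eq:distributive}
H_0=(H_0\cap H_1)\cup(H_0\cap H_2).
\end{equation}

For $D\in\cC$, define $\beta(D)=\rho_D(W)-\rho_D(X)$. This function is supermodular by~\ref{S1} and~\ref{S2}, and it is at most $2$ by~\ref{S3}. We claim that
\begin{equation}\label{eq:beta}
\beta(H_0\cap H_1)=\beta(H_0\cap H_2)=2 .
\end{equation}
By symmetry it suffices to consider $D=H_0\cap H_1$. Let $U=H_0\cup H_1$. Adding~\eqref{eq:Hc} for $c=0$ and $c=1$, and using~\ref{S1} and~\ref{S2}, we obtain
\[
\rho_U(T_0)+\rho_U(T_1)+\rho_U(X_2)+\sum_{j=0}^2\rho_D(X_j)\le\rho_U(W)+\rho_D(W)-2 .
\]
The sum over $j$ is at least $\rho_D(X)$. If $\beta(D)\le1$, it follows that
\[
\rho_U(T_0)+\rho_U(T_1)+\rho_U(X_2)\le\rho_U(W)-1 .
\]
Then $U$ obstructs the identity and $p_2$ is a coloop of $N_U$, contrary to Lemma~\ref{lem:nocoloop}. This proves~\eqref{eq:beta}.

By~\eqref{eq:distributive},~\eqref{eq:beta}, and supermodularity,
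\[
\beta(H_0)\ge 2+2-\beta(H_0\cap H_1\cap H_2)\ge2 .
\]
On the other hand, $T_0$ is a separator of $N_{H_0}$, so $p_0\in\cl_{H_0}(X_0)$ by~\ref{S3}. Therefore
\[
\rho_{H_0}(W-p_1-p_2)=\rho_{H_0}(X)\le\rho_{H_0}(W)-2 .
\]
Thus $p_1$ and $p_2$ are both coloops of $N_{H_0}$, contradicting Lemma~\ref{lem:notboth}.
\end{proof}

\subsection{Proof of the Absorption Lemma}
What is left is to check that the sets violating the condition of Observation~\ref{obs:criterion} lie in a system.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $\cP$ be the given layout, let $P_1,\dots,P_{n-3}$ be its parts other than the three named ones, and let $\cP_\pi$ be the layout corresponding to the permutation $\pi$. Note that $W=A+p_0$. For $F\subseteq Z$, put
\[
g(F)=\sum_{j=1}^{n-3}r(F\cup P_j)+r(F\cup W)+2r(F)-|F|-|S| ,
\]
and let $\rho_F(Y)=r(F\cup Y)-r(F)$ be the rank function of $N_F=(M/F)|W$. Comparing the definitions gives
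\begin{align}
g(F)&=\sigma_\cP(F)+\bigl(\rho_F(W)-\rho_F(A)\bigr)-\rho_F(\{p_0\}),\label{eq:g}\\
\sigma_{\cP_\pi}(F)&=g(F)+\Bigl(\sum_{j=0}^2\rho_F(X_j+p_{\pi(j)})-\rho_F(W)\Bigr).\label{eq:sigmapi}
\end{align}
The expressions in parentheses are nonnegative, and so is $\sigma_\cP(F)$. Hence $g\ge-1$. Let $\cC$ be the family of all $F\subseteq Z$ with $g(F)=-1$. If $\cC$ is empty, then every $\cP_\pi$ is feasible by~\eqref{eq:sigmapi} and Observation~\ref{obs:criterion}.

Otherwise, uncrossing shows that $\cC$ is a lattice on which $r(F)$ and $r(F\cup W)$ are modular. Together with the submodularity of $r$, this gives~\ref{S1} and~\ref{S2} for the matroids $N_F$. For $F\in\cC$, equation~\eqref{eq:g} forces $\rho_F(W)=\rho_F(A)$ and $\rho_F(\{p_0\})=1$, which is~\ref{S3}. We thus have a system, and by Lemma~\ref{lem:unblocked} some permutation $\pi$ is obstructed by no member of $\cC$. For this $\pi$, the expression in parentheses in~\eqref{eq:sigmapi} is at least $1$ whenever $g(F)=-1$. Hence $\sigma_{\cP_\pi}(F)\ge0$ for all $F\subseteq Z$, and $\cP_\pi$ is feasible.
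\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} gives a polynomial-time algorithm, given an independence oracle. Feasibility of a layout can be tested with the matroid partition algorithm, and each use of Lemma~\ref{lem:transfer} or Lemma~\ref{lem:absorb} requires at most $n$ such tests.

The Absorption Lemma does not use the fact that the number of bases equals the rank. In that generality, three is the smallest number of parts for which it holds. To see this, let $\{x_0,x_1\}$, $\{p_0,p_1\}$, and $\{z_0,z_1\}$ be the perfect matchings of $K_4$. Then $\{x_0,x_1,p_1\}$ and $\{p_0,z_0,z_1\}$ are spanning trees, but no partition into two spanning trees separates both $x_0$ from $x_1$ and $p_0$ from $p_1$.

\subsection{Open problems}
We have not optimized the constant in Theorem~\ref{thm:main}, but the order $ks$ is a real limit of our argument. The Transfer Lemma leaves on the order of $s$ elements of each of the $k$ colors, and each of them uses up an absorber. For columns, the bound of order $\sqrt n$ in~\cite{GW} was eventually improved to a linear one~\cite{BKPS}. It is natural to ask for the same improvement for rows.

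\begin{problem}
Is there a constant $c>0$ such that the conclusion of Corollary~\ref{cor:rows} holds for all $s\le cn$?
\end{problem}

Our absorbers are independent sets of size $3s-1$, so the method also needs most of the rows to be left unprescribed. This is why Corollary~\ref{cor:rota} requires one basis to occur much more often than the others. For example, with three distinct bases it applies when the two smaller multiplicities sum to at most $n/30$. We do not know how to remove this restriction.

\begin{problem}
Prove Conjecture~\ref{con:rota} when only three distinct bases occur, with arbitrary multiplicities. More generally, prove it for every fixed number of distinct bases and all sufficiently large $n$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ALRV} H.~Akrami, S.~Liu, R.~Raj, and L.~A.~V\'egh, \emph{Matroids are equitable}, arXiv:2507.12100.

\bibitem{BKPS} M.~Buci\'c, M.~Kwan, A.~Pokrovskiy, and B.~Sudakov, \emph{Halfway to Rota's basis conjecture}, Int. Math. Res. Not. IMRN (2020), no.~21, 8007--8026.

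\bibitem{Chan} W.~Chan, \emph{An exchange property of matroid}, Discrete Math. \textbf{146} (1995), 299--302.

\bibitem{DG} S.~Dong and J.~Geelen, \emph{Improved bounds for Rota's basis conjecture}, Combinatorica \textbf{39} (2019), 265--272.

\bibitem{Drisko} A.~A.~Drisko, \emph{On the number of even and odd Latin squares of order $p+1$}, Adv. Math. \textbf{128} (1997), 20--35.

\bibitem{EF} J.~Edmonds and D.~R.~Fulkerson, \emph{Transversals and matroid partition}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 147--153.

\bibitem{ErcanA} E.~Ercan, \emph{Rota's basis conjecture in dimension and characteristic $p$}, arXiv:2612.11136.

\bibitem{ErcanB} E.~Ercan, \emph{Linear saturation for Rota's basis conjecture in every rank, and two copies in almost every even rank}, arXiv:2612.11180.

\bibitem{FS} Z.~Fekete and J.~Szab\'o, \emph{Equitable partitions to spanning trees in a graph}, Electron. J. Combin. \textbf{18} (2011), Paper 221.

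\bibitem{GH} J.~Geelen and P.~J.~Humphries, \emph{Rota's basis conjecture for paving matroids}, SIAM J. Discrete Math. \textbf{20} (2006), 1042--1045.

\bibitem{GW} J.~Geelen and K.~Webb, \emph{On Rota's basis conjecture}, SIAM J. Discrete Math. \textbf{21} (2007), 802--804.

\bibitem{Glynn} D.~G.~Glynn, \emph{The conjectures of Alon--Tarsi and Rota in dimension prime minus one}, SIAM J. Discrete Math. \textbf{24} (2010), 394--399.

\bibitem{Greene} C.~Greene, \emph{A multiple exchange property for bases}, Proc. Amer. Math. Soc. \textbf{39} (1973), 45--50.

\bibitem{HR} R.~Huang and G.-C.~Rota, \emph{On the relations of various conjectures on Latin squares and straightening coefficients}, Discrete Math. \textbf{128} (1994), 225--236.

\bibitem{MS} R.~Montgomery and L.~Sauermann, \emph{Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture}, preprint, 2025.

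\bibitem{Onn} S.~Onn, \emph{A colorful determinantal identity, a conjecture of Rota, and Latin squares}, Amer. Math. Monthly \textbf{104} (1997), 156--159.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, Oxford, 2011.

\bibitem{Pok} A.~Pokrovskiy, \emph{Rota's Basis Conjecture holds asymptotically}, arXiv:2008.06045.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Wild} M.~Wild, \emph{On Rota's problem about $n$ bases in a rank $n$ matroid}, Adv. Math. \textbf{108} (1994), 336--345.

\bibitem{Woodall} D.~R.~Woodall, \emph{An exchange theorem for bases of matroids}, J. Combin. Theory Ser. B \textbf{16} (1974), 227--228.

\end{thebibliography}

\end{document}
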